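# Smoothness of functions vs. square functions of best approximants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolomoitsev and Tikhonov placed the modulus of smoothness of $f\in L_p$ between two different sums of norms of derivatives of its best approximants. We show that for $1<p\le 2$ the modulus is equivalent to the $L_p$ norm of the square function of these derivatives. For $2<p<\infty$ this square function still majorizes the modulus, but the converse fails. The positive results hold on $\mathbb T^d$, on $\mathbb R^d$, and on $[-1,1]$ with a Jacobi weight. On $\mathbb T^d$ we determine all admissible exponents. The proofs rest on a maximal inequality and a Littlewood–Paley-type theorem for the nonlinear operators of best approximation.

## 1. Introduction

The smoothness of a function can be read from the growth of the derivatives of its approximants. Let $P_m(f)$ be the trigonometric polynomial of degree at most $m$ of best approximation to $f$ in $L_p(\mathbb T)$. It is classical that
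$$
2^{-nr}\|P_{2^n}(f)^{(r)}\|_p\lesssim\omega_r(f,2^{-n})_p\lesssim\sum_{k>n}2^{-kr}\|P_{2^k}(f)^{(r)}\|_p ;
$$
see [7] for the history. For $1<p<\infty$, Kolomoitsev and Tikhonov [7, Theorems 2.2 and 5.2] proved the sharper estimates
$$
\Big(\sum_{k>n}\|2^{-k\alpha}D^\alpha P_{2^k}(f)\|_p^\tau\Big)^{1/\tau}\lesssim\omega_\alpha(f,2^{-n})_p\lesssim\Big(\sum_{k>n}\|2^{-k\alpha}D^\alpha P_{2^k}(f)\|_p^\theta\Big)^{1/\theta}.\tag{1.1}
$$
Here $\alpha>0$, $D^\alpha=(-\Delta)^{\alpha/2}$, $\tau=\max(2,p)$ and $\theta=\min(2,p)$. Their result holds on $\mathbb T^d$ and $\mathbb R^d$ and, with a $K$-functional, on $[-1,1]$. Related estimates for sampling operators appear in [6]. We know of no improvement of (1.1) for best approximants.

Unless $p=2$, the two sums in (1.1) do not determine the order of the modulus. For Fourier means, a gap of this kind arises when Minkowski's inequality is applied to the Littlewood–Paley theorem; cf. [3] and [7, Section 3]. The operators $P_m$, however, are nonlinear, and (1.1) comes from the uniform convexity and smoothness of $L_p$, which give no pointwise information. Put
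$$
S_q(f,n)=\Big\|\Big(\sum_{k>n}|2^{-k\alpha}D^\alpha P_{2^k}(f)|^q\Big)^{1/q}\Big\|_p ,
$$
with the usual change for $q=\infty$. The natural question is whether $S_2(f,n)$ is equivalent to the modulus. We answer it for every $1<p<\infty$.

Our main result (Theorem 5.1) is
$$
S_{\max(2,p)}(f,n)\lesssim\omega_\alpha(f,2^{-n})_p\lesssim S_2(f,n),\qquad 1<p<\infty.\tag{1.2}
$$
In particular,
$$
\omega_\alpha(f,2^{-n})_p\asymp\Big\|\Big(\sum_{k>n}|2^{-k\alpha}D^\alpha P_{2^k}(f)|^2\Big)^{1/2}\Big\|_p,\qquad 1<p\le2.\tag{1.3}
$$
By Minkowski's inequality, (1.2) implies (1.1). It strictly improves both estimates in (1.1) for $p<2$, and the upper estimate for $p>2$.

For $p>2$ the lower estimates in (1.1) and (1.2) coincide, and this cannot be avoided: on $\mathbb T^d$, the inequality $S_q(f,n)\lesssim\omega_\alpha(f,2^{-n})_p$ fails for every $q<p$. Thus (1.3) is false for all $p>2$, and both exponents in (1.2) are optimal (Theorem 6.1).

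We also prove the maximal inequality
$$
\Big\|\sup_{k\ge n}|f-P_{2^k}(f)|\Big\|_p\lesssim\|f-P_{2^n}(f)\|_p,\qquad1<p<\infty.
$$
Its closest predecessors known to us concern best approximation with respect to $\sigma$-algebras [1] and by constants over balls [8]. Those approximants are local by definition, whereas ours are not.

Section 2 fixes the setting and collects auxiliary facts. In Section 3 we estimate the maximal and square functions of best approximants. Section 4 contains the reverse estimate, which is the main step when $p<2$. In Section 5 we deduce (1.2), and Section 6 deals with optimality.

We write $F\lesssim G$ if $F\le CG$, where $C$ may depend on the setting and on fixed exponents, but not on functions, points or scales. The relation $F\asymp G$ means $F\lesssim G\lesssim F$. Functions may be complex-valued, $n\in\mathbb N$, and $p'=p/(p-1)$.

## 2. Notation and auxiliary results

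### 2.1. The setting

Let $1<p<\infty$. We treat three cases together.

- **(a)** $\mathcal D=\mathbb T^d$, $Q=-\Delta$, and $G_k$ consists of the trigonometric polynomials with spectrum in $\{|\xi|\le2^k\}$.
- **(b)** $\mathcal D=\mathbb R^d$, $Q=-\Delta$, and $G_k$ consists of the $L_p$ functions with spectrum in $\{|\xi|\le2^k\}$.
- **(c)** $\mathcal D=[-1,1]$ with the weight $w(x)=(1-x)^a(1+x)^b$, $a,b>-1$. Here $Q=-w^{-1}\frac d{dx}\,w(1-x^2)\frac d{dx}$, and $G_k$ consists of the algebraic polynomials of degree at most $2^k$.

Let $P_{2^k}(f)$ be the best approximant to $f$ from $G_k$ in $L_p$. Put $D^\alpha=Q^{\alpha/2}$ and
$$
K_\alpha(f,t)_p=\inf_g\{\|f-g\|_p+t^\alpha\|D^\alpha g\|_p\}.
$$
In cases (a) and (b), $K_\alpha(f,t)_p\asymp\omega_\alpha(f,t)_p$. In all three cases we have the realization result
$$
K_\alpha(f,2^{-n})_p\asymp\|f-P_{2^n}(f)\|_p+2^{-n\alpha}\|D^\alpha P_{2^n}(f)\|_p.\tag{2.1}
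$$
For these facts see [4] and [7, Proposition 2.1 and Sections 5.1, 6.1, 7.1].

In case (c) we substitute $x=\cos t$ and work with even periodic functions and $d\mu=w(\cos t)|\sin t|\,dt$. By uniqueness, the best trigonometric approximant of an even function is even, so it corresponds to $P_{2^k}(f)$. In cases (a) and (b), $\mu$ is Lebesgue measure.

Thus all functions are defined on $\mathbb R^d$, and norms are taken over $\mathcal D$, which is now $\mathbb R^d$ or a period cell. For some $\kappa\ge d$,
$$
\mu(B(z,tr))\lesssim t^\kappa\mu(B(z,r)),\qquad t\ge1.
$$
Set $L=2\kappa+1$, $\langle x\rangle_k=1+2^k|x|$, $\mu_k(z)=\mu(B(z,2^{-k}))$, and
$$
A_{k,m}F(z)=\frac1{\mu_k(z)}\int_{\mathbb R^d}\frac{|F(x)|}{\langle x-z\rangle_k^{m}}\,d\mu(x),\qquad N_{k,m}F(z)=\sup_x\frac{|F(x)|}{\langle x-z\rangle_k^{m}}.
$$
Let $M$ be the Hardy–Littlewood maximal operator for $\mu$. Then $A_{k,m}F\lesssim MF$ for $m>\kappa$. By the Fefferman–Stein theorem, $M$ is bounded on $L_r(\ell_q)$ for $1<r,q<\infty$.

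We use two facts from the linear theory. Let $\psi\in C_c^\infty(0,\infty)$ be real and $\nu\in\mathbb Z$. First, $\psi(2^{-\nu}\sqrt Q)$ has a real symmetric kernel $\mathcal K_\nu$ on $\mathbb R^d\times\mathbb R^d$ with respect to $\mu$, and for every $m$
$$
\int\mathcal K_\nu(z,x)\,d\mu(x)=0,\qquad|\mathcal K_\nu(z,x)|\lesssim\mu_\nu(z)^{-1}\langle x-z\rangle_\nu^{-m}.\tag{2.2}
$$
Second,
$$
\Big\|\Big(\sum_\nu|\psi(2^{-\nu}\sqrt Q)F|^2\Big)^{1/2}\Big\|_r\lesssim\|F\|_r,\qquad1<r<\infty.\tag{2.3}
$$
Both are classical in cases (a) and (b). For case (c) see [2, Theorem 3.4 and Section 7] and [5, Sections 3 and 7.3]; there we set the kernel equal to zero unless $x$ and $z$ lie in the same interval $[\pi l,\pi(l+1))$. By the Marcinkiewicz–Zygmund theorem, (2.3) also holds for Hilbert-space-valued $F$.

Now fix $\psi$ supported in $[1/2,2]$ with $\sum_\nu\psi(2^{-\nu}t)=1$ for $t>0$, and put $\Psi_\nu=\psi(2^{-\nu}\sqrt Q)$. Every $F\in L_r$, $1<r<\infty$, equals $\sum_\nu\Psi_\nu F$ in $L_r$ up to an additive constant. For a fixed integer $\nu_0$, the spectrum of $\Psi_\nu F$ lies in $\{|\xi|\le2^{\nu+\nu_0}\}$, and $\Psi_\nu$ vanishes on $G_k$ when $\nu>k+\nu_0$.

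### 2.2. Pointwise inequalities

The first lemma is a weighted form of Peetre's inequality [9].

**Lemma 2.1.** *Let $T$ be bounded with spectrum in $\{|\xi|\le2^k\}$, and let $r>0$, $mr>\kappa$. Then*
$$
|T(x)-T(z)|\lesssim2^k|x-z|\langle x-z\rangle_k^mN_{k,m}T(z),\qquad(N_{k,m}T)^r\lesssim A_{k,mr-\kappa}(|T|^r).
$$
*In particular, $N_{k,L}T\lesssim MT$.*

*Proof.* Convolution with a Schwartz function at scale $2^{-k}$ reproduces $T$. Hence $N_{k,m}(\nabla T)\lesssim2^kN_{k,m}T$, which gives the first estimate. For $B=B(x,\varepsilon2^{-k})$, $0<\varepsilon<1$, it also gives
$$
|T(x)|\le\inf_B|T|+C\varepsilon\langle x-z\rangle_k^mN_{k,m}T(z).
$$
Since $\mu_k(z)\lesssim\varepsilon^{-\kappa}\langle x-z\rangle_k^\kappa\mu(B)$, we have
$$
\inf_B|T|^r\lesssim\varepsilon^{-\kappa}\langle x-z\rangle_k^{mr}A_{k,mr-\kappa}(|T|^r)(z).
$$
Combine these bounds, divide by $\langle x-z\rangle_k^m$, take the supremum in $x$, and fix a small $\varepsilon$. ∎

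**Lemma 2.2.** *If $T\in G_k$, then $|D^\alpha T|\lesssim2^{k\alpha}MT$. Moreover, there is $U\in G_{k-2}$ with $|T-U|\lesssim2^{-k\alpha}M(D^\alpha T)$.*

*Proof.* Applying (2.2) to $t^{\pm\alpha}\psi(t)$ gives $|D^\alpha\Psi_\nu T|\lesssim2^{\nu\alpha}MT$ and $|\Psi_\nu T|\lesssim2^{-\nu\alpha}M(D^\alpha T)$. Sum the first estimate over $\nu\le k+\nu_0$. For the second claim, take $U=T-\sum_{k-2-\nu_0<\nu\le k+\nu_0}\Psi_\nu T$. ∎

For $a,b\in\mathbb C$ put $J(a)=|a|^{p-2}a$ and $a\cdot b=\operatorname{Re}(a\bar b)$. We use the standard relations
$$
|J(a)-J(b)|\asymp(|a|+|b|)^{p-2}|a-b|,\tag{2.4}
$$
$$
(J(a)-J(b))\cdot(a-b)\asymp|a|^p-|b|^p-pJ(b)\cdot(a-b)\asymp(|a|+|b|)^{p-2}|a-b|^2.\tag{2.5}
$$
The right-hand sides are read as zero if $a=b=0$. Considering $|b|\ge2|a|$ and $|b|<2|a|$ separately, we also get
$$
J(b-a)\cdot b\ge c|b|^p-C|a|^{p-1}|b|\tag{2.6}
$$
with $c,C>0$ depending only on $p$.

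Finally, fix an even Schwartz function $\varphi\ge0$ with $\int\varphi\,dx=1$ and spectrum in $\{|\xi|\le1/4\}$. For $m\ge d+1$, the function $W_m=\varphi*(1+|\cdot|)^{-m}$ has spectrum in the same ball, and $W_m(x)\asymp(1+|x|)^{-m}$.

## 3. Maximal and square functions of best approximants

For $f\in L_p$ we write
$$
f_k=P_{2^k}(f),\quad g_k=f-f_k,\quad\delta_k=f_k-f_{k-1},\quad v_k=(|g_{k-1}|+|g_k|)^{p-2}.
$$
The best approximant is characterized by the orthogonality of $J(g_k)$ to $G_k$. Consequently,
$$
\int_{\mathbb R^d}J(g_k)\,\overline U\,d\mu=0\tag{3.1}
$$
whenever $U$ has spectrum in $\{|\xi|\le2^k\}$ and $U(x)=O((1+|x|)^{-d-1})$. In the periodic cases this follows by periodizing $U$.

Orthogonality and (2.5) give $\|g_{k-1}\|_p^p-\|g_k\|_p^p\asymp\int_{\mathcal D}v_k|\delta_k|^2d\mu$. Since $\|g_k\|_p\to0$, telescoping as in [7, Lemma 2.1] yields
$$
\sum_{k>n}\int_{\mathcal D}v_k|\delta_k|^2\,d\mu\asymp\|g_n\|_p^p.\tag{3.2}
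$$

Replacing $f$ by $f-f_n$ does not change $g_k$ for $k\ge n$ or $\delta_k$ for $k>n$. **In the proofs of Sections 3 and 4 we therefore assume that $f_n=0$ and $f=g_n\neq0$.**

**Theorem 3.1.** *Let $f\in L_p$, $1<p<\infty$, and $\tau=\max(2,p)$.*

**(A)** *We have $\|\sup_{k\ge n}|g_k|\|_p\lesssim\|g_n\|_p$. In particular, $P_{2^k}(f)\to f$ almost everywhere.*

**(B)** *We have $\|(\sum_{k>n}|\delta_k|^\tau)^{1/\tau}\|_p\lesssim\|g_n\|_p$.*

*Proof.* Put $\ell=L/(p-1)$ and $m=\ell p-\kappa$, so that $m-\ell=\kappa+1$. For $k>n$, apply (3.1) to $U(x)=f_{k-1}(x)W_m(2^k(x-z))$. Then use (2.6) with $b=f_{k-1}$ and $a=f-\delta_k$, for which $b-a=-g_k$. Together with Lemma 2.1, this gives
$$
\begin{aligned}
(N_{k,\ell}f_{k-1})^p&\lesssim A_{k,m}(|f_{k-1}|^p)\lesssim A_{k,m}(|f-\delta_k|^{p-1}|f_{k-1}|)\\
&\le N_{k,\ell}f_{k-1}\cdot A_{k,\kappa+1}(|f-\delta_k|^{p-1}).
\end{aligned}
$$
Hence
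$$
|f_{k-1}|^{p-1}\lesssim M(|f-\delta_k|^{p-1}).\tag{3.3}
$$

Fix $N>n$, and let $g^*=\max_{n\le k\le N}|g_k|$ and $\sigma=(\sum_{n<k\le N}|\delta_k|^\tau)^{1/\tau}$. Both belong to $L_p$. By (3.3), the boundedness of $M$ on $L_{p'}$, and $\|g_N\|_p\le\|f\|_p$,
$$
\|g^*\|_p\lesssim\|f\|_p+\|\sigma\|_p.\tag{3.4}
$$
If $p\ge2$, then $|\delta_k|^p\le v_k|\delta_k|^2$, so $\|\sigma\|_p\lesssim\|f\|_p$ by (3.2).

If $p<2$, we argue as in the classical proof of the $g$-function inequality [10, Ch. IV]. Since $\sigma^2\le(2g^*)^{2-p}\sum_{k>n}v_k|\delta_k|^2$, Hölder's inequality and (3.2) give
$$
\|\sigma\|_p\lesssim\|g^*\|_p^{1-p/2}\|f\|_p^{p/2}.
$$
In both cases (3.4) yields $\|g^*\|_p+\|\sigma\|_p\lesssim\|f\|_p$. Now let $N\to\infty$. ∎

## 4. A reverse Littlewood–Paley-type inequality

Derivatives control only the high frequencies of $\delta_k$. We therefore need a reverse estimate in which the low frequencies may be discarded.

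**Theorem 4.1.** *Let $f\in L_p$, $1<p<\infty$. Let $T_k\in G_{k-2}$ be arbitrary and put $h_k=\delta_k-T_k$. Then*
$$
\|g_n\|_p\lesssim\Big\|\Big(\sum_{k>n}|h_k|^2\Big)^{1/2}\Big\|_p.\tag{4.1}
$$

In this section $\mathcal B$ denotes the right-hand side of (4.1), which we may assume finite. Put $e_k=J(g_{k-1})-J(g_k)$. Then $e_k$ is orthogonal to $G_{k-1}$, and
$$
|e_k|\asymp v_k|\delta_k|,\qquad e_k\cdot\delta_k\asymp v_k|\delta_k|^2 .
$$

### 4.1. The case $2\le p<\infty$

We have $\int_{\mathcal D} e_k\cdot\delta_k\,d\mu=\int_{\mathcal D} e_k\cdot h_k\,d\mu$. By the Cauchy–Schwarz inequality, $\int_{\mathcal D} v_k|\delta_k|^2d\mu\lesssim\int_{\mathcal D} v_k|h_k|^2d\mu$. Hence (3.2), Hölder's inequality and Theorem 3.1(A) give
$$
\|f\|_p^p\lesssim\int_{\mathcal D}\sup_{k\ge n}|g_k|^{p-2}\sum_{k>n}|h_k|^2\,d\mu\lesssim\|f\|_p^{p-2}\mathcal B^2 .
$$
This proves (4.1). ∎

### 4.2. The case $1<p<2$

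Now $v_k$ is large where the error is small, and the preceding argument fails. We compare $f_k$ with local best constants instead. The first lemma estimates the oscillation of $J(f-\zeta)$ simultaneously for all $\zeta\in\mathbb C$. Its class of test functions is of the kind used by Wilson [11].

**Lemma 4.1.** *There are functions $\Theta_k\ge0$, $k\in\mathbb Z$, such that*
$$
\Theta_j\le2^{|k-j|/2}\Theta_k,\qquad\|\{\Theta_k\}\|_{L_{p'}(\ell_2)}\lesssim\|f\|_p^{p-1},
$$
*and the following holds. If $\int_{\mathbb R^d}\chi\,d\mu=0$ and*
$$
|\chi(x)|+2^{-k}|\nabla\chi(x)|\le\mu_k(z)^{-1}\langle x-z\rangle_k^{-2L},\tag{4.2}
$$
*then $\big|\int_{\mathbb R^d}\chi\,J(f-\zeta)\,d\mu\big|\lesssim\Theta_k(z)$ for all $\zeta\in\mathbb C$.*

*Proof.* Let $d\xi$ be area measure on $\mathbb C$. We have
$$
J(a)=C_p\int_{\mathbb C}\sin(\xi\cdot a)\,\xi\,|\xi|^{-p-2}\,d\xi.
$$
Indeed, the integral converges absolutely because $1<p<2$. By homogeneity and symmetry it is a multiple of $J(a)$, and the factor is nonzero because $\int_0^\infty t^{-p}\sin t\,dt>0$.

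Put
$$
R_\nu=\sup_{\zeta\in\mathbb C}|\Psi_\nu J(f-\zeta)|,\qquad\sigma_\xi=\Big(\sum_\nu|\Psi_\nu(e^{i\xi\cdot f}-1)|^2\Big)^{1/2}.
$$
The operator $\Psi_\nu$ has a real kernel and annihilates constants, so $|\Psi_\nu\sin(\xi\cdot(f-\zeta))|\le|\Psi_\nu(e^{i\xi\cdot f}-1)|$. Therefore
$$
\Big(\sum_\nu R_\nu^2\Big)^{1/2}\lesssim\int_{\mathbb C}\sigma_\xi\,|\xi|^{-p-1}d\xi.\tag{4.3}
$$
For $0<s<1$ let $I_s=(\int\sigma_\xi^2|\xi|^{-2s-2}d\xi)^{1/2}$. Since $\int|e^{i\xi\cdot a}-1|^2|\xi|^{-2s-2}d\xi=C|a|^{2s}$, the Hilbert-valued form of (2.3) gives $\|I_s\|_{p/s}\lesssim\|f\|_p^s$.

Choose $\varepsilon>0$ with $s_\pm=p-1\pm\varepsilon\in(0,1)$. Split the integral in (4.3) at $|\xi|=t$ and apply the Cauchy–Schwarz inequality. This bounds it by $C(t^\varepsilon I_{s_+}+t^{-\varepsilon}I_{s_-})$. Optimizing in $t$ at each point gives the bound $C(I_{s_+}I_{s_-})^{1/2}$. By Hölder's inequality,
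$$
\|\{R_\nu\}\|_{L_{p'}(\ell_2)}\lesssim\|f\|_p^{p-1}.
$$
Hence $\Theta_k=\sum_\nu2^{-|k-\nu|/2}MR_\nu$ has the first two properties.

Now let $\chi$ be as in the statement. Since $J(f-\zeta)-J(-\zeta)\in L_{p'}$, it suffices to show that $T=\Psi_\nu J(f-\zeta)$ satisfies
$$
\Big|\int\chi T\,d\mu\Big|\lesssim2^{-|k-\nu|}MT(z).
$$
For $\nu\le k$, subtract $T(z)$ from $T$ and use the bound $|T(x)-T(z)|\lesssim2^{\nu-k}\langle x-z\rangle_k^{L+1}MT(z)$ from Lemma 2.1.

For $\nu>k$, write $T=\tilde\psi(2^{-\nu}\sqrt Q)T$, where $\tilde\psi\in C_c^\infty(0,\infty)$ equals $1$ on $[1/2,2]$. If $\mathcal K_\nu$ is the corresponding kernel, then
$$
\int\chi T\,d\mu=\int T(x')\int\mathcal K_\nu(x',x)\big(\chi(x)-\chi(x')\big)\,d\mu(x)\,d\mu(x').
$$
By (4.2),
$$
|\chi(x)-\chi(x')|\le2^{k-\nu}\langle x-x'\rangle_\nu^{2L+1}\mu_k(z)^{-1}\langle x'-z\rangle_k^{-2L}.
$$
So (2.2) gives the bound $C2^{k-\nu}A_{k,2L}T(z)$, as required. ∎

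Define $\Phi$ by $\widehat\Phi(\xi)=\prod_{j\ge0}\widehat\varphi(2^{-j}\xi)$, where $\widehat\varphi(0)=1$. It is an even nonnegative Schwartz function with integral $1$ and spectrum in $\{|\xi|\le1/4\}$. The dilates $\varphi_k=2^{kd}\varphi(2^k\cdot)$ and $\Phi_k=2^{kd}\Phi(2^k\cdot)$ satisfy $\Phi_k=\varphi_k*\Phi_{k+1}$. Put
$$
\chi_{k,y}(x)=\frac{\Phi_k(y-x)}{\int\Phi_k(y-\cdot)\,d\mu},\qquad\mathcal E_{k,y}F=\int_{\mathbb R^d}\chi_{k,y}F\,d\mu .
$$
By doubling, the denominator is equivalent to $2^{kd}\mu_k(y)$.

Let $u_k(y)\in\mathbb C$ be the unique minimizer of $\zeta\mapsto\mathcal E_{k,y}|f-\zeta|^p$. It is continuous in $y$ and is characterized by
$$
\mathcal E_{k,y}J(f-u_k(y))=0.\tag{4.4}
$$

**Lemma 4.2.** *Let $\Lambda_k(y,y')=|\mathcal E_{k+1,y'}J(f-u_k(y))|\,|u_k(y)-u_{k+1}(y')|$. Then*
$$
\|f\|_p^p\le p\sum_{k>n}\int_{\mathcal D}\iint_{\mathbb R^d\times\mathbb R^d}\varphi_k(y-y')\Phi_{k+1}(y'-z)\Lambda_k(y,y')\,dy\,dy'\,d\mu(z).
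$$

*Proof.* Let
$$
F_k(\zeta,y)=\int_{\mathbb R^d}\Phi_k(y-x)|f(x)-\zeta|^p\,d\mu(x),\qquad m_k=\int_{\mathcal D}F_k(u_k(y),y)\,dy.
$$
Since $f=g_n$, (3.1) gives $u_{n+1}\equiv0$. Hence $m_{n+1}=\|f\|_p^p$.

Let $g$ be a smooth function on $\mathcal D$, compactly supported in case (b). Using $g(y)$ as a competitor for $u_k(y)$, we get $\limsup_k m_k^{1/p}\le\|f-g\|_p$. By density, $m_k\to0$.

Finally, $F_k(\zeta,\cdot)=\varphi_k*F_{k+1}(\zeta,\cdot)$, so
$$
m_k-m_{k+1}=\int_{\mathcal D}\int_{\mathbb R^d}\varphi_k(y-y')\big[F_{k+1}(u_k(y),y')-F_{k+1}(u_{k+1}(y'),y')\big]\,dy'\,dy.
$$
By convexity in $\zeta$, the bracket is at most $p\Lambda_k(y,y')\int\Phi_{k+1}(y'-z)\,d\mu(z)$. Sum over $k>n$. In the periodic cases the integrand is invariant under simultaneous shifts of $y,y',z$ by a period, so we may restrict $z$ instead of $y$ to $\mathcal D$. ∎

To estimate $\Lambda_k$, we introduce
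$$
H=M\Big(\sup_{k\ge n}|g_k|\Big),\quad b_k=\sum_{j=n+1}^k2^{(j-k)/2}N_{j,L}\delta_j,\quad\beta_k=\sum_{j=n+1}^k2^{(j-k)/2}N_{j,L}h_j,
$$
and $X_k=\beta_k+b_k+H^{2-p}\Theta_k$ for $k>n$. Theorem 3.1, Lemma 2.1 and the Fefferman–Stein theorem give $\|H\|_p+\|\{b_k\}\|_{L_p(\ell_2)}\lesssim\|f\|_p$. Using also Lemma 4.1 and Hölder's inequality with $1/p=1/p'+(2-p)/p$, we obtain
$$
\|\{\beta_k\}\|_{L_p(\ell_2)}\lesssim\mathcal B,\qquad\|\{X_k\}\|_{L_p(\ell_2)}\lesssim\mathcal B+\|f\|_p.\tag{4.5}
$$

**Lemma 4.3.** *Let $\varepsilon=(p-1)/(3p)$ and $\Gamma=\langle y-z\rangle_k\langle y'-z\rangle_k$. For $k>n$, almost every $z$, and all $y,y'$,*
$$
\Lambda_k(y,y')\le C\,\Gamma^C\,\Theta_k(z)\,\beta_k(z)^\varepsilon X_k(z)^{1-\varepsilon}.
$$

*Proof.* Fix $k,y,y'$ and a point $z$ at which $H$ and $X_k$ are finite. The functions $H,\Theta_j,b_j,\beta_j,X_j$, as well as $A_{j,m}F$ and $N_{j,m}F$, are always evaluated at $z$. We write $F\preceq G$ for $F\le C\Gamma^CG$. Put
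$$
\mathcal E=\mathcal E_{k,y},\quad\mathcal E'=\mathcal E_{k+1,y'},\quad u=u_k(y),\quad u'=u_{k+1}(y'),\quad\rho=|u-u'|.
$$
The functions $\chi_{k,y}$ and $\chi_{k+1,y'}$ satisfy (4.2) up to a factor $C\Gamma^C$. Applying Lemma 4.1 to their difference and using (4.4), we get
$$
|\mathcal E'J(f-u)|\preceq\Theta_k.\tag{4.6}
$$
It remains to prove $\rho\preceq\beta_k^\varepsilon X_k^{1-\varepsilon}$. Assume $\rho>0$, and set
$$
V=(|f-u|+\rho)^{p-2},\qquad\lambda=1+H^{2-p}\Theta_k/\rho,\qquad a=\sum_{j=n+1}^k2^{j-k}N_{j,6L}\delta_j .
$$
Note that $a\le b_k$.

*Step 1. Averages of $V$.* By (2.5), (4.4) and (4.6),
$$
\rho^2\mathcal E'V\asymp\mathcal E'[J(f-u)-J(f-u')]\cdot(u'-u)\preceq\rho\,\Theta_k.
$$
Also by (2.5),
$$
\rho V\asymp\operatorname{Re}[J(f-u+\rho)-J(f-u)].
$$
Let $\tilde\chi_j$ be the multiple of $(1+4^j|x-z|^2)^{-L}$ with $\mu$-integral $1$. We compare the averages of the last right-hand side by applying Lemma 4.1 to $\tilde\chi_k-\chi_{k+1,y'}$ and to $\tilde\chi_l-\tilde\chi_{l+1}$ for $j\le l<k$. This gives $\rho A_{j,2L}V\preceq\sum_{l=j}^k\Theta_l$. Hence
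$$
H^{2-p}A_{j,2L}V\preceq2^{(k-j)/2}\lambda,\qquad n<j\le k.\tag{4.7}
$$

The weight $V$ controls the increments of $J$. For $\zeta_1,\zeta_2\in\mathbb C$, put $t=|\zeta_1-\zeta_2|$ and $R=|\zeta_1-u|+|\zeta_2-u|+\rho$. Then
$$
|J(f-\zeta_1)-J(f-\zeta_2)|\lesssim t^{p-1}R^{2-p}V\le RV.\tag{4.8}
$$
Indeed, for $t>0$ the left side is equivalent to $t(|f-\zeta_1|+t)^{p-2}$, while $|f-u|+\rho\le(R/t)(|f-\zeta_1|+t)$.

*Step 2. Comparison of $u$ and $u'$ with $f_k(z)$.* Let $\zeta=f_k(z)$ and $s=|u-\zeta|+|u'-\zeta|$, so that $s\ge\rho$. We have $|\zeta|\le2H$. By (2.6) and (4.4), $|u|\lesssim\mathcal E|f|\preceq H$. Therefore (2.5), (4.4) and Jensen's inequality for the convex function $t^{p-2}$ give
$$
|u-\zeta|\lesssim\big(\mathcal E(|f-u|+|f-\zeta|)\big)^{2-p}\,|\mathcal EJ(f-\zeta)|\preceq H^{2-p}|\mathcal EJ(f-\zeta)|.
$$
Since $f_k=\sum_{j=n+1}^k\delta_j$, Lemma 2.1 gives $|f_k(x)-\zeta|\lesssim a\langle x-z\rangle_k^{6L+1}$. Moreover, $\mathcal EJ(f-f_k)=0$ by (3.1). Hence (4.8) and the rapid decay of $\Phi$ yield
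$$
|\mathcal EJ(f-\zeta)|\le\mathcal E|J(f-\zeta)-J(f-f_k)|\preceq a^{p-1}(a+s)^{2-p}A_{k,2L}V.
$$
The same estimates hold for $u'$ and $\mathcal E'$. By (4.7), $s\preceq\lambda a^{p-1}(a+s)^{2-p}$. Considering $s\le a$ and $s>a$ separately, we obtain
$$
\rho\le s\preceq\lambda^{1/(p-1)}a.\tag{4.9}
$$

*Step 3. Removal of the low frequencies.* Let $n<j\le k$. The function $T_j(x)W_{5L}(2^j(x-z))$ has spectrum in $\{|\xi|\le2^{j-1}\}$, so it is orthogonal to $e_j$ by (3.1). Thus
$$
A_{j,5L}(v_j|\delta_j|^2)\lesssim A_{j,5L}(|e_j||h_j|).
$$
By Lemma 2.1 and the definition of $b_j$,
$$
|f_j(x)-f_j(z)|+|\delta_j(x)|\lesssim b_j\langle x-z\rangle_j^{L+1},\qquad b_j+|f_j(z)-\zeta|\le2^{(k-j)/2}b_k .
$$
So (4.8) and the definition of $\beta_k$ give
$$
|e_j(x)|\lesssim2^{(k-j)/2}(s+b_k)\langle x-z\rangle_j^{L+1}V(x),\qquad|h_j(x)|\le2^{(k-j)/2}\beta_k\langle x-z\rangle_j^{L}.
$$
Also $A_{j,5L}(1/v_j)\lesssim H^{2-p}$, because $0<2-p<1$. Lemma 2.1, the Cauchy–Schwarz inequality and (4.7) now imply
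$$
(N_{j,6L}\delta_j)^2\lesssim(A_{j,5L}\delta_j)^2\lesssim H^{2-p}A_{j,5L}(v_j|\delta_j|^2)\preceq2^{3(k-j)/2}\lambda\beta_k(s+b_k).
$$
Take square roots, multiply by $2^{j-k}$, and sum over $j$. This gives $a^2\preceq\lambda\beta_k(s+b_k)$. Combining it with (4.9) and $a\le b_k$, we get
$$
\rho^2\preceq\lambda^\gamma\beta_kb_k,\qquad\gamma=\frac{p+2}{p-1}.
$$
If $\lambda\le2$, then $\rho\preceq(\beta_kX_k)^{1/2}\le\beta_k^\varepsilon X_k^{1-\varepsilon}$. If $\lambda>2$, then $\lambda\le2X_k/\rho$, so $\rho^{\gamma+2}\preceq\beta_kX_k^{\gamma+1}$. Since $\varepsilon=1/(\gamma+2)$, the lemma follows. ∎

*Proof of Theorem 4.1 for $1<p<2$.* Since $\varphi$ and $\Phi$ are Schwartz functions,
$$
\iint\varphi_k(y-y')\Phi_{k+1}(y'-z)\,\Gamma^C\,dy\,dy'\lesssim1 .
$$
By Lemmas 4.1–4.3, Hölder's inequality and (4.5),
$$
\|f\|_p^p\lesssim\int_{\mathcal D}\sum_{k>n}\Theta_k\beta_k^\varepsilon X_k^{1-\varepsilon}\,d\mu\lesssim\|f\|_p^{p-1}\,\mathcal B^\varepsilon(\mathcal B+\|f\|_p)^{1-\varepsilon}.
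$$
This implies $\|f\|_p\lesssim\mathcal B$. ∎

## 5. Smoothness of best approximants on $\mathbb T^d$, $\mathbb R^d$ and $[-1,1]$

The following result sharpens Theorems 5.2 and 6.2 of [7], and Theorem 7.2 of [7] for best approximants.

**Theorem 5.1.** *In each of the cases (a)–(c), let $f\in L_p$, $1<p<\infty$, $\alpha>0$, and $\tau=\max(2,p)$. For every $n\in\mathbb N$ the following estimates hold.*

**(A)**
$$
\Big\|\Big(\sum_{k>n}|2^{-k\alpha}D^\alpha P_{2^k}(f)|^\tau\Big)^{1/\tau}\Big\|_p\lesssim K_\alpha(f,2^{-n})_p.
$$

**(B)**
$$
K_\alpha(f,2^{-n})_p\lesssim\Big\|\Big(\sum_{k>n}|2^{-k\alpha}D^\alpha P_{2^k}(f)|^2\Big)^{1/2}\Big\|_p.
$$

*In particular, $K_\alpha(f,2^{-n})_p\asymp S_2(f,n)$ for $1<p\le2$.*

*Proof.* (A) By Lemma 2.2,
$$
2^{-k\alpha}|D^\alpha f_k|\lesssim2^{-k\alpha}|D^\alpha f_n|+\sum_{j=n+1}^k2^{(j-k)\alpha}M\delta_j.
$$
Young's inequality for sequences, the Fefferman–Stein theorem and Theorem 3.1(B) give
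$$
S_\tau(f,n)\lesssim2^{-n\alpha}\|D^\alpha f_n\|_p+\|g_n\|_p .
$$
Now apply (2.1).

(B) By Lemma 2.2, there are $U_k\in G_{k-2}$ with $|f_k-U_k|\lesssim2^{-k\alpha}M(D^\alpha f_k)$. Apply Theorem 4.1 with $n+1$ in place of $n$ and with $T_k=U_k-U_{k-1}$. Then $h_k=(f_k-U_k)-(f_{k-1}-U_{k-1})$, so the Fefferman–Stein theorem gives $\|g_{n+1}\|_p\lesssim S_2(f,n)$. Therefore
$$
K_\alpha(f,2^{-n})_p\le\|g_{n+1}\|_p+2^{-n\alpha}\|D^\alpha f_{n+1}\|_p\lesssim S_2(f,n).\qquad∎
$$

## 6. Optimality

**Theorem 6.1.** *Let $\mathcal D=\mathbb T^d$, $1<p<\infty$, $\alpha>0$, and $1\le q\le\infty$.*

**(A)** *The inequality $S_q(f,n)\lesssim\omega_\alpha(f,2^{-n})_p$ holds for all $f$ and $n$ if and only if $q\ge\max(2,p)$.*

**(B)** *The inequality $\omega_\alpha(f,2^{-n})_p\lesssim S_q(f,n)$ holds for all $f$ and $n$ if and only if $q\le2$.*

Sufficiency follows from Theorem 5.1, since $S_q$ is nonincreasing in $q$. For necessity we may take $d=1$. Indeed, by the orthogonality criterion, a function of $x_1$ alone has the same best approximants on $\mathbb T^d$ as on $\mathbb T$. Let $\mathcal T_m$ denote the univariate trigonometric polynomials of degree at most $m$.

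### 6.1. Optimality of the exponent $2$

As in [7, Section 9], we use a lacunary series. Let $f=\sum_{j=1}^N\cos3^jx$ and $3^l\le m<3^{l+1}$. The tail $g=\sum_{l<j\le N}\cos3^jx$ changes sign under translation by $\pi3^{-l-1}$, and so does $J(g)$. Hence $J(g)\perp\mathcal T_m$, and $P_m(f)=f-g$.

By (2.1), $\omega_\alpha(f,1/2)_p\asymp\|f\|_p\asymp N^{1/2}$. For $k\ge2$, both the $L_1$ norm and the $L_\infty$ norm of $2^{-k\alpha}D^\alpha P_{2^k}(f)$ are equivalent to $\min(1,(3^N2^{-k})^\alpha)$. Thus $S_q(f,1)\asymp N^{1/q}$. This forces $q\ge2$ in (A) and $q\le2$ in (B).

### 6.2. Optimality of the exponent $p$ for $2<p<\infty$

We need a stability property of best approximants.

**Lemma 6.1.** *Let $1<p<\infty$, $\tau=\max(2,p)$, and $T\in\mathcal T_m$. If $U\in L_{p'}$ is orthogonal to $\mathcal T_m$, then*
$$
\|P_m(f)-T\|_p^{\tau-1}\lesssim\|f-T\|_p^{\tau-p}\,\|J(f-T)-U\|_{p'}.
$$

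*Proof.* With $P=P_m(f)$, orthogonality gives
$$
I:=\int\big(J(f-T)-J(f-P)\big)\cdot(P-T)=\int\big(J(f-T)-U\big)\cdot(P-T).
$$
By (2.5), $\|P-T\|_p^\tau\lesssim\|f-T\|_p^{\tau-p}I$. For $p<2$ this uses Hölder's inequality and $\|f-P\|_p\le\|f-T\|_p$. It remains to apply Hölder's inequality to the last integral. ∎

**Theorem 6.2.** *Let $2<p<\infty$ and $\alpha>0$. For every $N\in\mathbb N$ there is a real trigonometric polynomial $f$ with $\|f\|_p\lesssim1$ such that*
$$
2^{-k\alpha}\|D^\alpha P_{2^k}(f)\|_1\gtrsim N^{-1/p}
$$
*for $N$ distinct integers $k\ge2$. The approximants are taken in $L_p$, and the constants do not depend on $N$.*

For this $f$, Minkowski's inequality gives $S_q(f,1)\gtrsim N^{1/q-1/p}$, while $\omega_\alpha(f,1/2)_p\lesssim1$. So Theorem 6.2 completes the proof of Theorem 6.1.

In the construction, $f$ is almost zero on one half of the circle and has $N$ oscillations of size $O(N^{-1/2})$ on the other half. Its best approximants oscillate with the larger amplitude $N^{-1/p}$ on the first half.

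*Proof. Step 1. Two analytic functions.* Let $E=[0,\pi]$. Fix a smooth periodic function $B\ge0$, $B\not\equiv0$, which vanishes near $E$. Put $F(x)=\sum_{m\ge1}m\widehat B(m)e^{imx}$. Abel summation shows that
$$
F(x)=-\frac1{8\pi}\int_{\mathbb T}\frac{B(t)\,dt}{\sin^2((x-t)/2)},\qquad x\in E.
$$
Thus $F$ is bounded, and on $E$ it is real, negative and bounded away from zero.

Let $v$ be an outer function with
$$
|v|=(|F|/N)^{1/p}\ \text{ on }E,\qquad|v|=N^{-1/2}\ \text{ on }\mathbb T\setminus E.
$$
Then $v$ and $1/v$ belong to $H^\infty$, and $\|v\|_1\gtrsim N^{-1/p}$. Put
$$
c_p=\frac1{2\pi}\int_{\mathbb T}|\cos t|^pdt,\qquad u=\frac{c_pF}{Nv}.
$$
The function $u$ has only positive frequencies, and
$$
u=c_pJ(-\bar v)\ \text{ on }E,\qquad|u|\lesssim N^{-1/2}\ \text{ on }\mathbb T\setminus E.\tag{6.1}
$$

*Step 2. A function of $N+2$ variables.* Let $\mathbb E$ denote the mean over $t=(t_1,\dots,t_{N+1})\in\mathbb T^{N+1}$. Put $a_{N+1}=\mathbf 1_{\mathbb T\setminus E}$. For $j=N,N-1,\dots,1$ we define functions $\gamma_j(x)$ and $a_j(x)$ as follows. Set
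$$
Z_j(x,t)=\sum_{l=j+1}^{N+1}\operatorname{Re}\big(a_l(x)e^{it_l}\big),
$$
let $\gamma_j(x)\in\mathbb C$ solve
$$
\mathbb E\big[J\big(Z_j+\operatorname{Re}(\gamma_je^{it_j})\big)e^{-it_j}\big]=u,\tag{6.2}
$$
and put $a_j=\gamma_j+\bar v$.

To see that this is possible, write $\gamma_j=re^{is}$. The left side of (6.2) equals $e^{is}\Omega(r)$, where
$$
\Omega(r)=\mathbb E\big[(J(Z_j+r\cos t_j)-J(Z_j))\cos t_j\big].
$$
The function $\Omega$ is continuous and increases strictly from $0$ to $\infty$. Hence (6.2) has a unique solution, which is measurable in $x$.

If $Z_j=0$, the left side of (6.2) is $c_pJ(\gamma_j)$. By (6.1) and induction, $\gamma_j=-\bar v$ and $a_j=0$ on $E$. Outside $E$, (2.5) gives
$$
\Omega(r)\gtrsim r\,\mathbb E|Z_j|^{p-2}\ge r\inf_{b\in\mathbb R}\mathbb E|b+\cos t_{N+1}|^{p-2}\gtrsim r.
$$
Consequently $|a_j|\lesssim N^{-1/2}$ almost everywhere for $j\le N$. By Khintchine's inequality, the function
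$$
\mathbf f=\sum_{l=1}^{N+1}\operatorname{Re}(a_le^{it_l})
$$
satisfies $\|\mathbf f\|_p\lesssim1$ on $\mathbb T^{N+2}$ with normalized measure.

*Step 3. Spectra.* For $1\le j\le N$ put
$$
\mathbf T_j=\sum_{l<j}\operatorname{Re}(a_le^{it_l})+\operatorname{Re}(\bar ve^{it_j}),\qquad\mathbf U_j=J(\mathbf f-\mathbf T_j)=J\big(Z_j+\operatorname{Re}(\gamma_je^{it_j})\big).
$$
For a frequency $\mathbf m=(m_0,\dots,m_{N+1})$, where $m_0$ corresponds to $x$, let $\mathbf m(R)=\sum_lm_lR^l$. Since $\bar v$ has only nonpositive frequencies, each frequency of $\mathbf T_j$ satisfies $|\mathbf m(R)|\le R^j$ for all large $R$.

We claim that each frequency of $\mathbf U_j$ satisfies $|\mathbf m(R)|>R^j$ for all large $R$. Note that $m_l=0$ for $1\le l<j$. The claim is clear if $m_l\ne0$ for some $l>j$, or if $|m_j|\ge2$. In the remaining case $m_j=\pm1$, because $\mathbf U_j$ changes sign when all $t_l$ are shifted by $\pi$. Since $\mathbf U_j$ is real and $u$ has only positive frequencies, (6.2) then gives $\mathbf m(R)=\pm(R^j+m)$ with $m\ge1$. This proves the claim.

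*Step 4. Return to one variable.* Fix $0<\varepsilon<1$. The map $J:L_p\to L_{p'}$ is continuous. So we may replace $\mathbf f,\mathbf T_j,\mathbf U_j$ by Fejér means of such high order that
$$
\|J(\mathbf f-\mathbf T_j)-\mathbf U_j\|_{p'}<\varepsilon,\qquad 1\le j\le N.
$$
The spectra become finite subsets of the previous ones. The last term of $\mathbf T_j$ becomes $\operatorname{Re}(\overline{v_\varepsilon}e^{it_j})$ with a polynomial $v_\varepsilon$, and we may assume that $\|v_\varepsilon\|_1\ge\|v\|_1/2$.

Substitute $t_l=R^lx$, where $R$ is a large power of $2$. This produces polynomials $f,T_j,U_j$ on $\mathbb T$. By Step 3, $T_j\in\mathcal T_{R^j}$ and $U_j\perp\mathcal T_{R^j}$.

For every continuous $\mathbf F$ on $\mathbb T^{N+2}$, the mean of $\mathbf F(x,Rx,\dots,R^{N+1}x)$ tends to the mean of $\mathbf F$ as $R\to\infty$, since this holds for characters. So for large $R$ we have $\|f\|_p\lesssim1$ and $\|J(f-T_j)-U_j\|_{p'}\lesssim\varepsilon$. Lemmas 6.1 and 2.2 yield
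$$
R^{-j\alpha}\|D^\alpha(P_{R^j}(f)-T_j)\|_p\lesssim\varepsilon^{1/(p-1)}.
$$
As $R\to\infty$, the difference $R^{-j\alpha}D^\alpha T_j-\operatorname{Re}(\overline{v_\varepsilon}e^{iR^jx})$ tends to zero uniformly. Hence
$$
R^{-j\alpha}\|D^\alpha T_j\|_1\to\frac2\pi\|v_\varepsilon\|_1\gtrsim N^{-1/p}.
$$
Choose $\varepsilon$ small in terms of $N$, and then $R$ large. The required estimate holds for $k=j\log_2R$, $1\le j\le N$. ∎

**Remark 6.1.** The improvement of (1.1) is strict. For $p<2$, the example in Section 6.1 has modulus of order $N^{1/2}$, while the upper sum in (1.1) has order $N^{1/p}$.

For the sums with exponent $2$, take smooth $A_1,\dots,A_N$ with disjoint supports and $\|A_j\|_p=1$, and let $f=\sum_jA_je^{3i2^{n+j}x}$. Approximate $A_j$ and $J(A_j)$ by fixed polynomials and apply Lemma 6.1. For each fixed $l$, as $n\to\infty$,
$$
\Big\|P_{2^{n+l+2}}(f)-\sum_{j\le\min(l,N)}A_je^{3i2^{n+j}x}\Big\|_p\to0.
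$$
By (2.1), the terms with $k>n+N+2$ contribute $O(1)$ to all the sums. Thus for large $n$ both $S_2(f,n)$ and $\omega_\alpha(f,2^{-n})_p$ have order $N^{1/p}$, whereas the sum in (1.1) with exponent $2$ has order $N^{1/2}$.
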